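\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,sectsty}
\usepackage{hyperref}
\allsectionsfont{\centering}

\newcommand{\D}{\mathscr D_{\mathrm T}}
\newcommand{\leT}{\le_{\mathrm T}}
\newcommand{\eqT}{\equiv_{\mathrm T}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}{Question}

\begin{document}
\title{Flipping one bit shows that permutations act trivially on the Turing degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kjos-Hanssen proved that if a permutation of $\omega$ induces an automorphism of
the Turing degrees, then the automorphism is trivial and the permutation is
computable. We give a short proof using only the Baire category theorem.
A second argument covers his extension to homeomorphisms of $2^\omega$,
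without the assumption that they preserve the Bernoulli measures.
\end{abstract}
\tableofcontents

\section{Introduction}

Write $\D$ for the Turing degrees, partially ordered by $\le$.
This note concerns a special case of the rigidity problem.

\begin{que}\label{rigid}
Is every automorphism of $\D$ trivial?
\end{que}

\begin{df}
An \emph{automorphism} of $\D$ is an order isomorphism from $\D$ onto itself.
The \emph{trivial} automorphism is the identity.
\end{df}

Early work on Question~\ref{rigid} produced cones of fixed degrees.
Jockusch and Solovay \cite{JS} obtained the cone above $\mathbf 0^{(4)}$ for
automorphisms that preserve the jump. For arbitrary automorphisms, Nerode and
Shore \cite{NS} obtained some cone, and Slaman and Woodin \cite{SW} the cone
above $\mathbf 0''$. A 2026 preprint of OpenAI \cite{OAI} answers the question
affirmatively, starting from the theorem of \cite{SW} that every automorphism is
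induced by an arithmetic function. We use none of these results.

The theorem that we reprove dates from 2016.

\begin{thm}[Kjos-Hanssen {\cite[Theorems 20, 22 and 25]{KH16}}]\label{KH}
Let $\pi$ be an automorphism of $\D$.
\begin{enumerate}
\item[(i)] If a permutation $f$ of $\omega$ induces $\pi$, then $\pi$ is trivial
and $f$ is computable.
\item[(ii)] If a homeomorphism of $2^\omega$ preserving every Bernoulli measure
induces $\pi$, then $\pi$ is trivial.
\end{enumerate}
\end{thm}

The main result of \cite{KH16} is the triviality of $\pi$ in (i). It is proved
there with Martin-L\"of randomness for Bernoulli measures and the Lebesgue density
theorem. A further argument \cite[Section 6]{KH16} then computes $f$, by flipping
a bit of a random oracle and taking a vote on which output bit changes.

The simplest earlier proof of (i) that we know is also due to Kjos-Hanssen
\cite[Section 2]{KH19}. He conjugates the successor function by $f$ to get a
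function $g$, and uses category to find one functional that computes $A\circ g$
from $A$ for many $A$. He then computes $g(n)$ in two stages. A lemma on the use
of the functional confines $g(n)$ to a finite interval, and a series of further
searches eliminates all candidates but one.

In Section~\ref{sec:main} we take $g$ and the appeal to category from
\cite{KH19}, and the bit flip from \cite{KH16}. Our observation is that, when
they are combined, a \emph{single} pair of disagreeing computations certifies the
value of $g(n)$. Thus one existential formula, \eqref{graph} below, describes the
graph of $g$. The bound on the use, the elimination procedure, the measure
estimates and the vote are all dispensed with. The proof has no lemmas, gives
both conclusions of (i) together, and never considers $\pi^{-1}$.

Part (ii) is stated without proof in the arXiv version of \cite{KH16}, and
\cite{KH19} treats a different class of homeomorphisms. In
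Section~\ref{sec:homeo} we prove it for all homeomorphisms, by simplifying the
category argument of \cite{OAI}. That section plays no part in the proof of (i).

\section{Setup}

\begin{df}
A map $F:2^\omega\to2^\omega$ \emph{induces} $\pi:\D\to\D$ if
$\pi(\deg A)=\deg F(A)$ for every $A\in 2^\omega$. A permutation $f$ of $\omega$
\emph{induces} $\pi$ if the map $A\mapsto A\circ f$ does.
\end{df}

For a binary string $\sigma$, let $[\sigma]$ be the set of its extensions in
$2^\omega$. We use the Baire category theorem in its usual forms. If countably
many sets cover a nonmeager subset of $2^\omega$, such as $2^\omega$ itself, then
one of them is dense in some $[\sigma]$. A countable intersection of dense
$G_\delta$ subsets of $[\sigma]$ is dense in $[\sigma]$ and nonmeager.

\section{Main result}\label{sec:main}

\begin{thm}\label{main}
If a permutation $f$ of $\omega$ induces a map $\pi:\D\to\D$, then $f$ is
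computable and $\pi$ is the identity.
\end{thm}

\begin{proof}
Let $s(n)=n+1$ and $g=f^{-1}\circ s\circ f$. For every $A\in2^\omega$ we have
$A\circ f^{-1}\circ s\eqT A\circ f^{-1}$. Composition with $f$ respects $\eqT$,
so $A\circ g\eqT A$. By the Baire category theorem there are therefore a Turing
functional $\Phi$ and a string $\sigma$ such that the $G_\delta$ set
\[
  \mathcal E=\{A : (\forall n)\ \Phi^A(n){\downarrow}=A(g(n))\}
\]
is dense in $[\sigma]$.

Let $m\ge|\sigma|$, and write $A^m$ for $A$ with bit $m$ flipped. The flip is a
homeomorphism of $[\sigma]$, so the $A$ with both $A\in\mathcal E$ and
$A^m\in\mathcal E$ are still dense in $[\sigma]$. For each such $A$, the outputs
$\Phi^A(n)=A(g(n))$ and $\Phi^{A^m}(n)=A^m(g(n))$ differ exactly when $g(n)=m$.
An open condition that holds somewhere in $[\sigma]$ must hold at one of these
$A$. Hence
\begin{equation}\label{graph}
  g(n)=m\quad\Longleftrightarrow\quad
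  (\exists A\in[\sigma])\ \ \Phi^A(n){\downarrow}\ne\Phi^{A^m}(n){\downarrow}.
\end{equation}

The right side is c.e.\ in the variables $n,m$, since a halting computation reads
only finitely many bits. As $g$ is injective, its graph has only finitely many
pairs $(n,m)$ with $m<|\sigma|$. So $g$ has a c.e.\ graph and is computable.
The recursion $f^{-1}(n+1)=g(f^{-1}(n))$ now computes $f^{-1}$, and hence $f$.
In particular $A\circ f\eqT A$ for all $A$.
\end{proof}

\begin{rem}
The version in \cite{KH19} for any reducibility $\le_r$ between $\le_1$ and
$\leT$ also follows. The proof needs only $A\circ g\leT A$ for all $A$. If $f$
induces an automorphism of the $r$-degrees, this comes from
$A\circ f^{-1}\circ s\le_1 A\circ f^{-1}$. So $f$ is computable and
$A\circ f\equiv_1 A$.
\end{rem}

\section{Homeomorphisms of the Cantor set}\label{sec:homeo}

The plan of this section comes from \cite{OAI}: move back and forth between two
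neighborhoods on which fixed functionals work, using finitely many auxiliary
oracles, and then remove those oracles by category. Adding the tails of $X$ to a
generic real and decoding one bit at a time is done in
Kjos-Hanssen's truth-table version \cite{KH26}, which follows an exposition of
\cite{OAI} by Marks. That argument uses three reductions, for addition,
subtraction and halving in the $2$-adic integers. Here the single reduction
\eqref{step} does the work of all three.

We need the standard fact that cones are meager.

\begin{lem}\label{cone}
If $Y\leT X\oplus G$ for a nonmeager set of $G\in2^\omega$, then $Y\leT X$.
\end{lem}

\begin{proof}
For some functional $\Theta$ and string $\rho$, the set
$\{G:\Theta^{X\oplus G}=Y\}$ is dense in $[\rho]$. Given $n$, use $X$ to search
for a halting computation $\Theta^{X\oplus G}(n)$ with $G\in[\rho]$. There is
one, and by density any such computation outputs $Y(n)$.
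\end{proof}

\begin{thm}\label{homeo}
If a homeomorphism $F$ of $2^\omega$ induces an automorphism $\pi$ of $\D$, then
$\pi$ is trivial.
\end{thm}

\begin{proof}
We show that $F^{-1}(X)\leT X$ for every $X$. This suffices: it gives
$X\leT F(X)$, and the same result for $F^{-1}$, which induces $\pi^{-1}$, gives
$F(X)\leT X$.

Let $+$ be bitwise addition modulo $2$, and let $S$ be the shift,
$(SA)(n)=A(n+1)$. For all $A,B$ we have $B\leT A\oplus(SA+B)$. An automorphism
preserves order and least upper bounds, so for some index $e$,
\begin{equation}\label{step}
  F(B)=\Phi_e^{F(A)\oplus F(SA+B)}.
\end{equation}
Abbreviate \eqref{step} by $A\to_e B$. Since $F$ is continuous, each relation
$\to_e$ is $G_\delta$. The Baire category theorem gives indices $e_0,e_1$ and
strings $\sigma_0,\sigma_1$ of a common length $k\ge1$ such that
\[
  \mathcal E=\{(A_0,A_1): A_0\to_{e_0}A_1\text{ and }A_1\to_{e_1}A_0\}
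\]
is dense, and thus comeager, in $\mathcal U=[\sigma_0]\times[\sigma_1]$.

Fix $X$ and let $D_n=0^kX(n)X(n+1)\cdots$. Translation by $(D_m,D_n)$ is a
homeomorphism of $\mathcal U$. So comeager many $(A_0,A_1)\in\mathcal U$ satisfy
$(A_0+D_m,A_1+D_n)\in\mathcal E$ for all $m,n$. Take any such pair and put
$Z_n=A_{n\bmod 2}+D_n$. Writing $i=n\bmod 2$, we have
\begin{gather}
  Z_n\to_{e_i}Z_{n+1},\label{walk}\\
  SZ_n+Z_{n+1}=SA_i+A_{1-i}+0^{k-1}X(n)0^\omega,\label{four}\\
  X(n)=Z_n(k)+A_i(k).\label{read}
\end{gather}

We claim that $W=F(X\oplus A_0\oplus A_1)$ computes $X$. As $F$ preserves $\leT$,
the oracle $W$ computes $F(Z_0)$ and the four reals
\[
  P_{i,b}=F(SA_i+A_{1-i}+0^{k-1}b\,0^\omega),\qquad i,b\in\{0,1\}.
\]
As $F^{-1}$ is continuous and $2^\omega$ is compact, one finite truth table gives
$Z(k)$ from $F(Z)$ for all $Z$. Our algorithm has as constants this table,
$W$-indices for the five reals just listed, and $e_0,e_1,A_0(k),A_1(k)$. Given a
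$W$-index for $F(Z_n)$, it finds $X(n)$ from the table and \eqref{read}. It then
forms a $W$-index for
\[
  F(Z_{n+1})=\Phi_{e_i}^{F(Z_n)\oplus P_{i,X(n)}},
\]
an equation that holds by \eqref{walk} and \eqref{four}. Recursion on $n$ proves
the claim.

Applying $\pi^{-1}$ to the claim, we get $F^{-1}(X)\leT X\oplus A_0\oplus A_1$
for comeager many $(A_0,A_1)\in\mathcal U$. Lemma~\ref{cone}, with
$G=A_0\oplus A_1$, yields $F^{-1}(X)\leT X$.
\end{proof}

\end{document}
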